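\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amsfonts}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Uniqueness in the $L_p$-Minkowski problem for $0\leq p<1$ without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0\leq p<1$, a planar convex body is determined among all convex bodies containing the origin by its $L_p$ surface area measure whenever the origin satisfies an explicit depth condition, the only exceptions being parallelograms when $p=0$. The centroid always satisfies the condition, and the constant in it is optimal for $p=0$. In $\R^n$, uniqueness holds for all $p$ above a threshold $p_0<1$ that depends only on $n$ and on the depth of the origin.
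\end{abstract}

\section{Introduction}

Our reference for convex geometry is Schneider \cite{SCH}. A convex body in $\R^n$ is a compact convex set with interior points. We write $V(K)$ for its volume, $h_K$ for its support function and $S_K$ for its surface area measure on $S^{n-1}$. The measure $S_K$ satisfies
\begin{equation}
\label{closed}
\int_{S^{n-1}}u\,dS_K(u)=o,
\end{equation}
and by Minkowski's theorem it determines $K$ up to translation. The convex bodies that contain the origin $o$, possibly on the boundary, form the class ${\mathcal K}_0^n$. A body is called centered if its centroid is $o$.

For $p<1$ and $K\in{\mathcal K}_0^n$, Lutwak's $L_p$ surface area measure \cite{LUT} is
$$
dS_{K,p}=h_K^{1-p}\,dS_K,
$$
and $V_K=\frac1n S_{K,0}$ is the cone volume measure. The $L_p$-Minkowski problem has an existence part and a uniqueness part. For $0<p<1$, the existence part is settled in the plane by \cite{BT}.

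\begin{theorem}[B\"or\"oczky, Trinh]
\label{theoBT}
Let $p\in(0,1)$, and let $\mu\neq 0$ be a finite Borel measure on $S^1$. The equation $S_{K,p}=\mu$ has a solution $K\in{\mathcal K}_0^2$ exactly when the support of $\mu$ is not an antipodal pair. If $\mu$ is also invariant under a finite group $G\subset O(2)$, then some solution is $G$ invariant.
\end{theorem}

In $\R^n$, Chen, Li, Zhu \cite{CLZ17} proved existence for every measure that is not concentrated on a great subsphere; see Saroglou \cite{Sar} for the remaining measures. This paper is about the other part.\\

\noindent\textbf{Uniqueness problem:} Let $0\leq p<1$. For which $L\in{\mathcal K}_0^n$ do $K\in{\mathcal K}_0^n$ and $S_{K,p}=S_{L,p}$ imply $K=L$?\\

Some assumption on $L$ is needed for every such $p$, see Yagisita \cite{Yag} and Chen, Li, Zhu \cite{CLZ17,CLZ19}. For $p=0$, the number of solutions can be arbitrarily large already in the plane \cite{HM}. For $p<0$, uniqueness fails even among origin symmetric bodies, see Milman \cite{Mil}.

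The known positive results are of two kinds. Those of the first kind allow every competitor $K$, but require a special $L$. They cover balls (Andrews \cite{An99}, Brendle, Choi, Daskalopoulos \cite{BCD}) and densities close to a constant (Chen, Feng, Liu \cite{CFL}, B\"or\"oczky, Saroglou \cite{BS}). In the plane they also cover smooth origin symmetric bodies (Gage \cite{G93}, Andrews \cite{An98}), and the solutions for quadrilaterals with $p=0$ were counted by Liu, Lu, Sun, Xiong \cite{LLSX}.

Results of the second kind put the same restriction on both $K$ and $L$. For origin symmetric pairs, see B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ} in the plane, Kolesnikov, Milman \cite{KM} and Chen, Huang, Li, Liu \cite{CHLL} for $p$ close to $1$, and the preprint \cite{OAI} for the logarithmic Brunn-Minkowski inequality in all dimensions. The strongest result of this kind is in the preprint \cite{LSX}.

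\begin{theorem}[Liu, Sun, Xiong]
\label{theoLSX}
If $K$ and $L$ are centered convex bodies in $\R^n$, then
$$
\int_{S^{n-1}}\log\frac{h_L}{h_K}\,dV_K\geq\frac{V(K)}n\log\frac{V(L)}{V(K)}.
$$
If in addition $S_{K,p}=S_{L,p}$ for some $p\in(0,1)$, then $K=L$.
\end{theorem}

This does not exclude further solutions that are not centered. The solutions provided by the existence theory are in general not centered, and may even have the origin on the boundary. Our aim is to prove uniqueness with no assumption on $K$, and with no symmetry or smoothness assumption on $L$.

Let $L$ be a planar convex body with $o\in{\rm int}\,L$. For $v\in S^1$, let $\ell_L(v)$ be the length of the longest chord of $L$ that is orthogonal to $v$ and lies in the half plane $H_v=\{x:\langle x,v\rangle\geq 0\}$. We measure how far the origin is from the middle of $L$ by the linear invariant
$$
\gamma(L)=\max_{v\in S^1}\frac{V(L)}{h_L(v)\,\ell_L(v)}.
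$$

\begin{theorem}
\label{theomain}
Let $p\in[0,1)$, and let $L$ be a planar convex body with $o\in{\rm int}\,L$ and
\begin{equation}
\label{depth}
\gamma(L)\leq\frac{2-p}{1-p}.
\end{equation}
If $K\in{\mathcal K}_0^2$ and $S_{K,p}=S_{L,p}$, then either $K=L$, or $p=0$ and $K$ and $L$ are origin symmetric parallelograms with parallel sides and equal area.

Every centered $L$ satisfies $\gamma(L)\leq 2$, and hence satisfies (\ref{depth}) for all $p\in[0,1)$.
\end{theorem}

\noindent {\bf Remark } We have $V(L\cap H_v)\leq h_L(v)\ell_L(v)$. Therefore (\ref{depth}) holds if each half plane $H_v$ contains at least the fraction $\frac{1-p}{2-p}$ of the area of $L$. In particular, if $-L\subset\Lambda L$, then $\gamma(L)\leq 1+\Lambda^2$, and (\ref{depth}) holds for $p\geq 1-\Lambda^{-2}$.\\

Together with Theorem~\ref{theoBT}, this yields existence and uniqueness for an open set of measures.

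\begin{coro}
\label{coromain}
Let $p\in(0,1)$. Let $\mu=S_{L,p}$ for a centered planar convex body $L$, or more generally for an $L$ that satisfies (\ref{depth}) strictly. Then every finite Borel measure in some weak neighbourhood of $\mu$ is the $L_p$ surface area measure of exactly one $K\in{\mathcal K}_0^2$.

This applies to every finite Borel measure $\mu\neq 0$ that is invariant under the rotation by $2\pi/k$ for some $k\geq 2$, and is not supported on an antipodal pair.
\end{coro}

\noindent {\bf Remark } In analytic terms, if $f\geq 0$ has period $2\pi/k$, $k\geq 2$, and $0<\int_0^{2\pi}f<\infty$, then $h^{1-p}(h''+h)=f$ has exactly one solution $h=h_K$ with $K\in{\mathcal K}_0^2$. So the periodicity of $f$ passes to every solution. A single reflection is not inherited in this way, see the example for $p=0$ in Baumbach, Chen, Henk \cite{BCH}.\\

Theorem~\ref{theomain} comes from the following inequality, in which $V(K,L)$ is the mixed area.

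\begin{theorem}
\label{theoGage}
Let $\alpha\geq 1$, and let $L$ be a planar convex body with $o\in{\rm int}\,L$ and $\gamma(L)\leq 1+\alpha$. Let $K$ be any planar convex body, and let $\rho$ be the density of the absolutely continuous part of $S_K$ with respect to $S_L$. Then
\begin{equation}
\label{Gage}
\int_{S^1}\rho^{-\alpha}\left(\frac{V(K)}{V(K,L)}-\rho\right)dV_L\geq 0.
\end{equation}
If equality holds, then either $K$ and $L$ are homothetic, or $\alpha=1$ and $K$ and $L$ are parallelograms with parallel sides.
\end{theorem}

The integrand is read as $+\infty$ where $\rho=0$. For smooth origin symmetric $L$ and $\alpha=1$, (\ref{Gage}) is Gage's inequality \cite{G93}. It says that the isoperimetric ratio decreases along the anisotropic curve shortening flow, and in the Appendix we deduce convergence of that flow for non-symmetric $L$.

The idea of obtaining such inequalities from a translate of $K$ that lies between two dilates of $L$ is due to Gage \cite{G90,G93}, and our use of Jensen's inequality is modelled on Green, Osher \cite{GO}. Suitable annuli were known for origin symmetric $L$, going back to Bonnesen; see also Peri, Wills, Zucco \cite{PWZ}. Xi, Leng \cite{XL} treat general pairs by translating both bodies, but translating $L$ changes $S_{L,p}$. The new step here is Proposition~\ref{annulus}, which provides the annulus with the origin of $L$ kept fixed.

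For $p=0$, the bound $2$ in (\ref{depth}) cannot be increased. The trapezoids that show this belong to a family studied in \cite{LLSX}.

\begin{example}
\label{trapezoids}
For every $\eta>0$, there exist trapezoids $L_1\neq L_2$, which are not parallelograms, such that $V_{L_1}=V_{L_2}$ and $\gamma(L_1)<2+\eta$.
\end{example}
\proof For small $\varepsilon>0$, let $q_1=1+\varepsilon$ and $q_2=1+2\varepsilon$. For $\{i,j\}=\{1,2\}$, we define $a_i,r_i>0$ by
$$
\varepsilon a_i^2=\frac{q_j-1}{1+q_i}\mbox{ \ and \ }a_ir_i=\frac{q_1+q_2}{1+q_i},
$$
and set $L_i=\{(s,t):\,-q_ia_i\leq t\leq a_i,\ |s|\leq r_i-\varepsilon t\}$. The two trapezoids have the same exterior normals. The cone volumes of the top side, the bottom side and each slanted side of $L_i$ are
$$
a_i(r_i-\varepsilon a_i)=1,\qquad q_ia_i(r_i+\varepsilon q_ia_i)=q_1q_2,\qquad \mbox{$\frac12$}\,r_ia_i(1+q_i)=\mbox{$\frac12$}(q_1+q_2),
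$$
and hence $V_{L_1}=V_{L_2}$. As $\varepsilon\to0$, we have $a_2^2\to\frac12$ and $L_1\to[-1,1]^2$. Since $\gamma$ is continuous and is at most $2$ for the square (Lemma~\ref{centroid}), the claim follows. \ Q.E.D.\\

In higher dimensions we prove the analogue of Theorem~\ref{theomain} for $p$ close to $1$.

\begin{theorem}
\label{theohigh}
For $n\geq 2$ and $\Lambda\geq 1$, there exists $p_0=p_0(n,\Lambda)\in(0,1)$ with the following property. If $p\in[p_0,1)$, $L$ is a convex body in $\R^n$ with $-L\subset\Lambda L$, and $K\in{\mathcal K}_0^n$ satisfies $S_{K,p}=S_{L,p}$, then $K=L$.
\end{theorem}

\noindent {\bf Remark } Every centered body satisfies $-L\subset nL$, so one threshold serves all centered bodies in $\R^n$. In general, as $p\to1$, non-uniqueness can only occur for bodies whose origin approaches the boundary in the affine sense.\\

The proof of Theorem~\ref{theohigh} uses the inequality of Theorem~\ref{theoLSX}, while the planar results are independent of it. We do not know whether a centered body in $\R^n$, $n\geq 3$, is determined among all convex bodies for every $p\in(0,1)$, and our $p_0$ is not explicit when $n\geq 3$. We also do not claim that (\ref{depth}) is optimal for $p>0$.

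\section{Preliminary statements}

In this section and the next, all convex bodies are planar, and $L$ is a convex body with $o\in{\rm int}\,L$.

\begin{lemma}
\label{centroid}
The function $\gamma$ is continuous on the convex bodies that contain $o$ in the interior. If $L$ is centered, then $\gamma(L)\leq 2$.
\end{lemma}
\proof The convex body $M=L\cap H_v$ depends continuously on $(L,v)$, and $\ell_L(v)$ is the radial function of $M-M$ in a direction orthogonal to $v$. This proves the continuity.

Let $L$ be centered, fix $v\in S^1$, and write $b=h_L(-v)$, $c=h_L(v)$ and $\ell=\ell_L(v)$. Let $W(s)$ be the length of $L\cap\{x:\langle x,v\rangle=s\}$. Then $W$ is concave on $[-b,c]$, it vanishes elsewhere, and $\ell=\max_{[0,c]}W$.

There exists $\lambda\geq 0$ such that $W(s)\leq\ell-\lambda s$ for $s\leq c$. Indeed, if $\max W=\ell$, then we take $\lambda=0$. Otherwise the maximum is attained at a negative $s$. In that case $\ell=W(0)$, and a supporting line of $W$ at $0$ has negative slope. As $\int sW(s)\,ds=0$, and $1+s/c<0$ for $s<-c$, we obtain
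$$
V(L)=\int_{-b}^c\left(1+\frac sc\right)W(s)\,ds\leq\int_{-c}^c\left(1+\frac sc\right)(\ell-\lambda s)\,ds=2c\ell-\frac23\,\lambda c^2\leq 2c\ell.\mbox{ \ \ Q.E.D.}
$$

The quantity $\gamma(L)$ enters the argument only through the next estimate.

\begin{lemma}
\label{threevectors}
For any $w_1,w_2\in\R^2$, we have
$$
V(L)\,|\det(w_1,w_2)|\leq\gamma(L)\,h_L(w_1+w_2)\left(h_L(w_1)+h_L(w_2)\right).
$$
\end{lemma}
\proof By homogeneity and continuity, we may assume that $v=w_1+w_2$ is a unit vector. Let $[x_1,x_2]\subset L\cap H_v$ be a chord of length $\ell_L(v)$ orthogonal to $v$, labelled so that $\langle x_1-x_2,w_1\rangle\geq 0$. Then
$$
h_L(w_1)+h_L(w_2)\geq\langle x_1-x_2,w_1\rangle+\langle x_2,v\rangle\geq\ell_L(v)|\det(w_1,v)|=\ell_L(v)|\det(w_1,w_2)|.
$$
It remains to use $V(L)\leq\gamma(L)h_L(v)\ell_L(v)$. \ Q.E.D.\\

The mixed area $V(K,M)=\frac12\int_{S^1}h_K\,dS_M$ extends to a symmetric bilinear form on differences of support functions of compact convex sets. In the angular variable, it is
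$$
V(f,g)=\frac12\int_0^{2\pi}(fg-f'g').
$$
For a convex body $K$, we set
\begin{equation}
\label{md}
m=\frac{V(K,L)}{V(L)}\mbox{ \ and \ }d=\sqrt{m^2-\frac{V(K)}{V(L)}}.
\end{equation}
Minkowski's inequality gives $0\leq d<m$. The numbers $m\pm d$ are the roots of the quadratic $t\mapsto V(h_K-th_L,h_K-th_L)$.

\begin{lemma}
\label{index}
If $\varphi=h_K-mh_L$ and $g$ is a difference of support functions, then
$$
V(\varphi,g)^2\leq d^2\left(V(g,h_L)^2-V(L)V(g,g)\right).
$$
\end{lemma}
\proof By Wirtinger's inequality, $V(f,f)\leq 0$ whenever $\int_0^{2\pi}f=0$. Hence $V$ is not positive definite on any two-dimensional subspace. Since $V(h_L,h_L)>0$, it follows that $-V$ is positive semi-definite on the subspace $\{f:V(f,h_L)=0\}$.

This subspace contains $\varphi$ and $g_0=g-\frac{V(g,h_L)}{V(L)}h_L$. We have $V(\varphi,g)=V(\varphi,g_0)$,
$$
-V(\varphi,\varphi)=d^2V(L)\mbox{ \ and \ }-V(g_0,g_0)=\frac{V(g,h_L)^2}{V(L)}-V(g,g),
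$$
so the statement is the Cauchy-Schwarz inequality. \ Q.E.D.\\

\begin{lemma}
\label{parallelogram}
If $d>0$ and $(m-d)S_L\leq S_K\leq(m+d)S_L$, then $K$ and $L$ are parallelograms with parallel sides.
\end{lemma}
\proof The measures $S_K-(m-d)S_L$ and $(m+d)S_L-S_K$ are non-negative and have barycenter $o$. So they are the surface area measures of compact convex sets $I_1$ and $I_2$. Up to linear functions,
$$
h_{I_1}=h_K-(m-d)h_L\mbox{ \ and \ }h_{I_2}=(m+d)h_L-h_K.
$$
Therefore $V(I_1)=V(I_2)=0$, and $2dL$ is a translate of $I_1+I_2$. Thus $I_1$ and $I_2$ are non-parallel segments, and both $L$ and the translate $(m-d)L+I_1$ of $K$ are parallelograms with sides parallel to them. \ Q.E.D.\\

\begin{lemma}
\label{scalar}
For $\alpha\geq 1$ and $d\in(0,1)$, let $f(s)=s^{-\alpha}(1-d^2-s)$ and $F(s)=\min_{0<t\leq s}f(t)$ for $s>0$. Then $F$ is convex and non-increasing, and
$$
\varepsilon_\alpha(d)=\frac{F(1-d)+\alpha F(1+d/\alpha)}{1+\alpha}
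$$
is continuous in $d$. We have $\varepsilon_1(d)=0$, and $\varepsilon_\alpha(d)>0$ if $\alpha>1$.
\end{lemma}
\proof If $\alpha=1$, then $F(s)=f(s)=\frac{1-d^2}s-1$, and all statements are clear.

Let $\alpha>1$ and $s^*=\frac{\alpha}{\alpha-1}(1-d^2)$. The function $f$ is decreasing and convex on $(0,s^*]$, and increasing on $[s^*,\infty)$. Hence $F(s)=f(\min\{s,s^*\})$ is convex and non-increasing, and $\varepsilon_\alpha$ is continuous. Since $1-d<s^*$, we have $F(1-d)=d(1-d)^{1-\alpha}$, and $F(1+d/\alpha)=f(s)$ for some $s\in(1-d,1+d/\alpha]$. The strict convexity of $t\mapsto t^\alpha$ yields
$$
(1-d)^{1-\alpha}s^\alpha>1-d+\alpha(s-1+d).
$$
We conclude that
$$
(1+\alpha)s^\alpha\varepsilon_\alpha(d)>d(1-d)+\alpha d(s-1+d)+\alpha(1-d^2-s)=(1-d)\left(d-\alpha(s-1)\right)\geq 0.\mbox{ \ Q.E.D.}
$$

\section{Proof of Theorem~\ref{theomain}}

We first place a translate of an arbitrary convex body between two dilates of $L$. The numbers $m$ and $d$ are those of (\ref{md}).

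\begin{prop}
\label{annulus}
If $\alpha\geq 1$ and $\gamma(L)\leq 1+\alpha$, then for every convex body $K$ there exists $z\in\R^2$ such that
$$
(m-d)L\subset K-z\subset(m+\alpha d)L.
$$
\end{prop}
\proof Let $\varphi=h_K-mh_L$. We look for a point $z$ that lies in all of the half planes
$$
P_u=\{z:\langle z,u\rangle\leq\varphi(u)+dh_L(u)\}\mbox{ \ and \ }Q_u=\{z:\langle z,-u\rangle\leq\alpha dh_L(u)-\varphi(u)\},\quad u\in S^1.
$$
Four of them have a bounded intersection. By Helly's theorem, it is therefore enough to show that any three have a common point.

If three of them do not, then by Farkas' lemma a non-negative combination of their defining inequalities reads $0\leq t$ with $t<0$. Since $\varphi$ and $h_L$ are positively homogeneous, the coefficients can be absorbed into the normal vectors. This leaves two cases to exclude.\\

\noindent{\bf Case 1 } The three half planes are all of type $P$, or all of type $Q$.

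There exist $w_1,w_2,w_3\in\R^2$ with $w_1+w_2+w_3=o$ such that $\sum_i\varphi(w_i)<-d\sum_ih_L(w_i)$ or $\sum_i\varphi(w_i)>\alpha d\sum_ih_L(w_i)$. These inequalities are strict, so we may assume that $w_1$ and $w_2$ are independent. Let $T$ be a triangle whose sides have exterior normals $w_i$ and lengths $\|w_i\|$. Then $2V(g,h_T)=\sum_ig(w_i)$ for every difference $g$ of support functions. As $V(T)>0$, Lemma~\ref{index} applied to $h_T$ gives
$$
\Big|\sum_i\varphi(w_i)\Big|\leq d\sum_ih_L(w_i),
$$
which is a contradiction.\\

\noindent{\bf Case 2 } Two of the half planes are of one type, and the third is of the other type.

There exist $w_1,w_2\in\R^2$ such that the numbers
$$
D=\varphi(w_1)+\varphi(w_2)-\varphi(w_1+w_2),\qquad a=h_L(w_1)+h_L(w_2),\qquad c=h_L(w_1+w_2)
$$
satisfy
\begin{equation}
\label{bad}
D<-d(a+\alpha c)\mbox{ \ or \ }D>d(\alpha a+c).
\end{equation}
Again we may assume that $w_1$ and $w_2$ are independent. Let $T$ be the triangle of Case 1 with $w_3=-w_1-w_2$, let $I$ be its side with exterior normal $w_3$, and let $g=h_T-h_I$. Then $2V(\varphi,g)=D$ and $2V(g,h_L)=a-c$. Moreover $V(T,I)=V(T)$, and hence
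$$
V(g,g)=V(T)-2V(T,I)=-V(T)=-\mbox{$\frac12$}|\det(w_1,w_2)|.
$$
Lemma~\ref{index} and Lemma~\ref{threevectors} imply
$$
D^2\leq d^2\left((a-c)^2+2V(L)|\det(w_1,w_2)|\right)\leq d^2\left((a-c)^2+2(1+\alpha)ac\right)=d^2(a^2+2\alpha ac+c^2).
$$
Since $\alpha\geq 1$, the last expression is at most $d^2(a+\alpha c)^2$, and also at most $d^2(\alpha a+c)^2$. This contradicts (\ref{bad}). \ Q.E.D.\\

\noindent{\bf Proof of Theorem~\ref{theoGage} } Dilating $K$ multiplies the left hand side of (\ref{Gage}) by a positive number, so we may assume that $m=1$. We write $\E$ for integration with respect to the probability measure $V_L/V(L)$. Since $V(K)/V(K,L)=1-d^2$, the inequality to be proved is $\E f(\rho)\geq 0$, where $f(s)=s^{-\alpha}(1-d^2-s)$.

If $d=0$, then $K$ is a translate of $L$ by Proposition~\ref{annulus}, and $\rho=1$. So let $d>0$. With the $z$ of Proposition~\ref{annulus}, the function
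$$
\chi=\frac1{(1+\alpha)d}\left(\frac{h_{K-z}}{h_L}-1+d\right)
$$
takes its values in $[0,1]$. Now $\int h_{K-z}\,dS_L=\int h_L\,dS_K=2V(L)$ and $\int h_{K-z}\,dS_K=2(1-d^2)V(L)$. Therefore
\begin{equation}
\label{moments}
\E\chi=\frac1{1+\alpha},\qquad\int_{S^1}\frac{\chi h_L}{2V(L)}\,dS_K=\frac{1-d}{1+\alpha},\qquad\int_{S^1}\frac{(1-\chi)h_L}{2V(L)}\,dS_K=\frac{\alpha+d}{1+\alpha}.
\end{equation}
Dropping the singular part of $S_K$, we deduce that
\begin{equation}
\label{means}
\frac{\E[\chi\rho]}{\E\chi}\leq 1-d\mbox{ \ and \ }\frac{\E[(1-\chi)\rho]}{\E[1-\chi]}\leq 1+\frac d\alpha.
\end{equation}
Let $F\leq f$ be the convex non-increasing function of Lemma~\ref{scalar}. Applying Jensen's inequality with the weights $\chi$ and $1-\chi$, and then (\ref{means}), we obtain
\begin{equation}
\label{quantitative}
\E f(\rho)\geq\E[\chi F(\rho)]+\E[(1-\chi)F(\rho)]\geq\frac{F(1-d)+\alpha F(1+d/\alpha)}{1+\alpha}=\varepsilon_\alpha(d)\geq 0.
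\end{equation}
This proves (\ref{Gage}).

If equality holds and $d>0$, then $\alpha=1$ by Lemma~\ref{scalar}, and $F=f$ is strictly convex and strictly decreasing. So equality holds in both parts of (\ref{means}), which means that $S_K$ has no singular part. Equality in Jensen's inequality shows that $S_L$ almost everywhere, $\rho=1-d$ where $\chi>0$, and $\rho=1+d$ where $\chi<1$. In particular, $(1-d)S_L\leq S_K\leq(1+d)S_L$, and Lemma~\ref{parallelogram} applies. \ Q.E.D.\\

\noindent{\bf Proof of Theorem~\ref{theomain} } The last statement is contained in Lemma~\ref{centroid}. Let $\alpha=1/(1-p)$, so that (\ref{depth}) reads $\gamma(L)\leq 1+\alpha$. For $y=h_K/h_L$, the hypothesis says that $dS_L=y^{1-p}\,dS_K$. Hence $S_L(\{y=0\})=0$, the singular part of $S_K$ is concentrated on $\{y=0\}=\{h_K=0\}$, and $y=\rho^{-\alpha}$ holds $S_L$ almost everywhere. It follows that
$$
V(K,L)=\frac12\int_{S^1}h_K\,dS_L=\int_{S^1}\rho^{-\alpha}\,dV_L\mbox{ \ and \ }V(K)=\frac12\int_{S^1}h_K\,dS_K=\int_{S^1}\rho^{1-\alpha}\,dV_L.
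$$
Thus equality holds in (\ref{Gage}), and Theorem~\ref{theoGage} leaves two possibilities.

If $K=mL+z$, then $\rho=m$, and $mV(L)=V(K,L)=m^{-\alpha}V(L)$. So $m=1$, and $y=1$ on the support of $S_L$. Since this support spans $\R^2$, we have $z=o$ and $K=L$.

Otherwise $p=0$, and $K$ and $L$ are parallelograms with parallel sides. If $v$ is normal to a side of $L$, then $V(L)=(h_L(v)+h_L(-v))\ell_L(\pm v)$, so $\gamma(L)\leq 2$ forces $h_L(v)=h_L(-v)$. Hence $L$ is origin symmetric. As $V_K=V_L$, the parallelogram $K$ is origin symmetric as well, and has the same area. \ Q.E.D.\\

\noindent{\bf Proof of Corollary~\ref{coromain} } A centered $L$ satisfies (\ref{depth}) strictly because $p>0$. Since $o\in{\rm int}\,L$, every open semicircle has positive $\mu$ measure. So Theorem~\ref{theoBT} provides a solution for every measure that is close enough to $\mu$.

Let $\mu_j$ tend weakly to $\mu$, and let $S_{K_j,p}=\mu_j$ with $K_j\in{\mathcal K}_0^2$. We use two facts from \cite{BT}. First, if $0<p<1$ and the measures $S_{K_j,p}$ tend weakly to a measure that is positive on every open semicircle, then $\{K_j\}$ is bounded (Proposition~3.1 there, and the discussion at the end of that section). Second, $S_{K,p}$ is weakly continuous on the compact convex sets containing $o$ (Corollary~2.3 there).

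Hence every limit $K$ of a subsequence satisfies $S_{K,p}=\mu$. Such a $K$ has interior points, as $\mu$ is not concentrated on an antipodal pair, and so $K=L$ by Theorem~\ref{theomain}. Thus $K_j\to L$. By Lemma~\ref{centroid}, $K_j$ satisfies (\ref{depth}) for large $j$, and then $K_j$ is the only solution for $\mu_j$.

Finally, if $\mu$ is invariant under a non-trivial rotation of finite order, then Theorem~\ref{theoBT} provides an invariant solution, and this solution is centered. \ Q.E.D.

\section{Proof of Theorem~\ref{theohigh}}

We suppose that the theorem fails for some $n$ and $\Lambda$. Then there exist $p_j\in(0,1)$ with $p_j\to1$, and bodies $K_j\neq L_j$, such that $K_j\in{\mathcal K}_0^n$, $-L_j\subset\Lambda L_j$ and $S_{K_j,p_j}=S_{L_j,p_j}$. We usually omit the index $j$. For $y=h_K/h_L$, the hypothesis is
\begin{equation}
\label{hyp}
dS_L=y^{1-p}\,dS_K,
\end{equation}
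and this relation is preserved if the same linear map is applied to $K$ and $L$. We have $L\subset\Lambda(L\cap(-L))$. So by John's theorem for $L\cap(-L)$, we may assume that $B^n\subset L\subset\Lambda\sqrt n\,B^n$, and then that $L_j$ tends to a convex body $L_\infty$.

The letters $c$ and $C$ denote positive constants that do not depend on $j$, and $|\nu|$ is the total variation of a measure $\nu$. All estimates are meant for large $j$.

\begin{lemma}
\label{shape}
We have $y\leq C$ and $|S_K-S_L|\leq C(1-p)$. In addition, $K_j-z_j\to L_\infty$ for suitable $z_j\in\R^n$.
\end{lemma}
\proof Let $R=\max y$ and $\tau=S_K-R^{p-1}S_L$. By (\ref{hyp}) and (\ref{closed}), $\tau$ is a non-negative measure with barycenter $o$. Since $h_K\,dS_K=y^ph_L\,dS_L$, and $t^p-t\leq 1-p$ for $t\in[0,1]$, we have
\begin{equation}
\label{tauupper}
\int h_K\,d\tau=\int(y^p-R^{p-1}y)h_L\,dS_L\leq n(1-p)R^pV(L).
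\end{equation}
The body $K$ contains $o$ and a point $x$ with $\|x\|\geq R$. Hence Cauchy's projection formula and $B^n\subset L$ give
\begin{equation}
\label{vollower}
nV(K)\geq R^{p-1}\int h_K\,dS_L\geq R^{p-1}\int\max\{\langle x,u\rangle,0\}\,dS_L(u)\geq cR^p.
\end{equation}
Let $r$ be the inradius of $K$. As $\tau$ has barycenter $o$, we have $r|\tau|\leq\int h_K\,d\tau$. Integrating the surface areas of the inner parallel bodies shows that $V(K)\leq r|S_K|$. Combining these with (\ref{tauupper}) and (\ref{vollower}), we obtain $|\tau|\leq C(1-p)|S_K|$. Since $|S_K|=R^{p-1}|S_L|+|\tau|$, it follows that
$$
|R^{1-p}S_K-S_L|=R^{1-p}|\tau|\leq C(1-p).
$$

For $\lambda=R^{\frac{1-p}{n-1}}$, the measures $S_{\lambda K}=R^{1-p}S_K$ therefore tend weakly to $S_{L_\infty}$. The solution of the classical Minkowski problem depends continuously on the measure (see Section~8.5 in \cite{SCH}), so suitable translates of $\lambda K$ tend to $L_\infty$. Since $o\in K$, the diameter of $K$ lies between $cR$ and $CR$. Thus $c\leq\lambda R=R^{1+\frac{1-p}{n-1}}\leq C$, and hence $c\leq R\leq C$. We deduce that $|R^{1-p}-1|\leq C(1-p)$ and $\lambda\to1$, and all statements follow. \ Q.E.D.\\

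\begin{lemma}
\label{position}
We have $K_j\to L_\infty$.
\end{lemma}
\proof By Lemma~\ref{shape}, $\eta_j=\max_{u\in S^{n-1}}|h_K(u)-h_L(u)-\langle z_j,u\rangle|$ tends to zero. For $0\leq y\leq C$, we have $(y-1)(y^{1-p}-1)\geq c(1-p)(y-1)^2$. Using (\ref{hyp}), and then (\ref{closed}) to subtract the linear function, we obtain
$$
c(1-p)\int(h_K-h_L)^2\,dS_K\leq\int(h_K-h_L)\,d(S_L-S_K)\leq\eta_j|S_K-S_L|\leq C(1-p)\eta_j.
$$
Therefore $\int\langle z_j,u\rangle^2\,dS_{K_j}(u)\to0$. The measures $S_{K_j}$ tend weakly to $S_{L_\infty}$, whose support spans $\R^n$. So $z_j\to o$. \ Q.E.D.\\

To finish the proof, let $k$ and $l$ be the support functions of the centered translates of $K$ and $L$. By Lemma~\ref{position}, both $y$ and $w=k/l$ tend uniformly to $1$. So we may assume that they take their values in $[\frac12,2]$, and then $dS_K=\rho\,dS_L$ with $\rho=y^{p-1}$. We now write $\E$ for integration with respect to the probability measure $l\,dS_L/(nV(L))$, and ${\rm Var}$ for the corresponding variance. Note that $\E[w\rho]=V(K)/V(L)$.

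We apply the inequality of Theorem~\ref{theoLSX} to the centered translates in both orders. This gives
$$
\frac{\E[w\rho\log w]}{\E[w\rho]}\leq\frac1n\log\frac{V(K)}{V(L)}\leq\E\log w.
$$
Let a prime denote the value at an independent copy of the variable. Then the last line says that
$$
\E\,\E'\left[(\log w-\log w')(w\rho-w'\rho')\right]\leq 0.
$$
Here $w\rho-w'\rho'=\rho(w-w')+w'(\rho-\rho')$ and $|\rho-\rho'|\leq 4(1-p)|y-y'|$. Consequently,
$$
\E\,\E'(w-w')^2\leq C(1-p)\,\E\,\E'\left[|w-w'|\,|y-y'|\right],
$$
and the Cauchy-Schwarz inequality yields
\begin{equation}
\label{varw}
{\rm Var}\,w\leq C(1-p)^2\,{\rm Var}\,y.
\end{equation}

Next let $s=\E w\in[\frac12,2]$. The functions $h_K-sh_L$ and $k-sl$ differ by a linear function, and the measure $s^{p-1}S_L-S_K$ has barycenter $o$. Hence
$$
\int(y-s)(s^{p-1}-y^{p-1})h_L\,dS_L=\int(w-s)(s^{p-1}-y^{p-1})l\,dS_L.
$$
The difference $s^{p-1}-y^{p-1}$ has the sign of $y-s$, and its modulus lies between $\frac14(1-p)|y-s|$ and $4(1-p)|y-s|$. As $h_L\geq cl$, we deduce that $\E(y-s)^2\leq C\,\E[|w-s|\,|y-s|]$. Together with (\ref{varw}), this implies
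$$
\E(y-s)^2\leq C\,{\rm Var}\,w\leq C(1-p)^2\,\E(y-s)^2.
$$

For large $j$, we conclude that $y=s$ holds $S_L$ almost everywhere. Then $S_K=s^{p-1}S_L$, so $K=tL+z$ with $t^{n-1}=s^{p-1}$. Moreover $t^nV(L)=V(K)=s^pV(L)$. Thus $t=s=1$, and $\langle z,u\rangle=0$ on the support of $S_L$. Therefore $K=L$, contradicting the choice of $K_j$ and $L_j$. \ Q.E.D.

\section{Appendix}

Let $\alpha\geq 1$, and let $L$ be a planar convex body with $C^\infty_+$ boundary and $o\in{\rm int}\,L$. We consider smooth families $K_t$, $0\leq t<T$, of convex bodies with $C^\infty_+$ boundary that satisfy
\begin{equation}
\label{flow}
\frac{\partial}{\partial t}h_{K_t}=-h_L\,\rho_t^{-\alpha},\qquad\rho_t=\frac{dS_{K_t}}{dS_L}.
\end{equation}
This is the anisotropic flow by the $\alpha$th power of the curvature under which $L$ shrinks homothetically. Its maximal solutions contract to a point, see Gage, Li \cite{GL} and Andrews \cite{An98}. The next statement removes the symmetry assumption from the convergence theorem of Gage \cite{G93}. It applies to every centered $L$ and every $\alpha\geq 1$.

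\begin{prop}
If $\gamma(L)\leq 1+\alpha$, and $K_t$ solves (\ref{flow}) with $\lim_{t\to T}V(K_t)=0$, then $V(K_t,L)^2/V(K_t)$ is non-increasing, and suitable homothetic copies of $K_t$ tend to $L$ as $t\to T$.
\end{prop}
\proof Let $\widetilde K_t$ be the dilate of $K_t$ with $m=1$, and let $d_t$ be its value of $d$. Then $V(K_t,L)^2/V(K_t)=V(L)/(1-d_t^2)$. By (\ref{flow}),
$$
\frac{d}{dt}V(K_t,L)=-\int\rho_t^{-\alpha}\,dV_L\mbox{ \ and \ }\frac{d}{dt}V(K_t)=-2\int\rho_t^{1-\alpha}\,dV_L.
$$
Therefore
$$
\frac{d}{dt}\log\frac1{1-d_t^2}=(Q_t-1)\frac{d}{dt}\log V(K_t)\mbox{ \ for \ }Q_t=\frac{V(K_t)\int\rho_t^{-\alpha}\,dV_L}{V(K_t,L)\int\rho_t^{1-\alpha}\,dV_L}.
$$
Theorem~\ref{theoGage} gives $Q_t\geq 1$, so $d_t$ decreases to some $d_\infty\geq0$. Since $\log V(K_t)\to-\infty$, we have $Q_t\to1$ along some sequence of times tending to $T$. By Proposition~\ref{annulus}, it is enough to show that $d_\infty=0$, so we suppose that $d_\infty>0$.

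We use the notation of the proof of Theorem~\ref{theoGage} for $\widetilde K_t$, along this sequence of times. The quotient $Q_t$ is invariant under dilation, and Jensen's inequality gives
$$
Q_t=(1-d_t^2)\frac{\E\rho^{-\alpha}}{\E\rho^{1-\alpha}}\geq(1-d_0^2)\left(\E\rho^{-\alpha}\right)^{1/\alpha}.
$$
So $\E\rho^{-\alpha}$ and $\E\rho^{1-\alpha}$ stay bounded, and $\E f(\rho)=(Q_t-1)\E\rho^{1-\alpha}\to0$. If $\alpha>1$, then this contradicts (\ref{quantitative}), because $\varepsilon_\alpha(d_t)\to\varepsilon_\alpha(d_\infty)>0$.

Let $\alpha=1$ and $s_\pm=1\pm d_t$, and let $\Delta$ be the distance of $\rho$ from the interval $[s_-,s_+]$. We use the identity $\frac1\rho=\frac1s-\frac{\rho-s}{s^2}+\frac{(\rho-s)^2}{s^2\rho}$ for $s=s_\pm$. By (\ref{moments}) and $\E\rho=1$, it gives
$$
\frac{\E f(\rho)}{1-d_t^2}=\E\left[\chi\,\frac{(\rho-s_-)^2}{s_-^2\,\rho}+(1-\chi)\frac{(\rho-s_+)^2}{s_+^2\,\rho}\right]\geq\frac14\,\E\frac{\Delta^2}\rho\geq\frac14(\E\Delta)^2.
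$$
Hence $\E\Delta\to0$. By Proposition~\ref{annulus}, a subsequence of suitable translates of $\widetilde K_t$ tends to a convex body $K$ with $m=1$ and $d=d_\infty$, and this body satisfies $(1-d)S_L\leq S_K\leq(1+d)S_L$. Lemma~\ref{parallelogram} shows that $L$ is a parallelogram, which is impossible as $\partial L$ is smooth. \ Q.E.D.

\end{document}
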